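\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{The inverse nodal count problem on spheres of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodal sequence of a surface lists the numbers of nodal domains of its Laplace eigenfunctions, in the order of increasing eigenvalues. Gnutzmann, Karageorge and Smilansky asked whether these integers determine the surface up to scale. For surfaces of revolution, a positive answer was known under a mirror symmetry assumption. In this paper we remove that assumption. We show that a real-analytic sphere of revolution with one nondegenerate equator is determined by its nodal sequence among all smooth spheres of revolution, unless its classical Hamiltonian, written in action variables, is proportional to a rational quadratic form. We also show that an exception is necessary, by constructing infinite-dimensional families of analytic convex surfaces with a common nodal sequence.
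\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Counting instead of hearing: the inverse nodal problem}

Arrange the Laplace eigenfunctions of a compact Riemannian surface by increasing eigenvalue, and write down the number of nodal domains of each. The resulting list of integers is the \emph{nodal sequence}. It records the value of no eigenvalue, and it does not change when the surface is dilated. Blum, Gnutzmann and Smilansky \cite{BGS} observed that its statistics reflect the dynamics of the geodesic flow. This led to a counterpart of Kac's question, stated in the title of \cite{GKS}: can one \emph{count} the shape of a drum?

Most of the known answers concern flat geometries, which depend on finitely many parameters. Rectangles were treated by Smilansky and Sankaranarayanan \cite{SS}, and flat tori of low dimension and flat Klein bottles by Klawonn \cite{Kl}. In dimension four, the relation between nodal counts and isospectrality of flat tori was studied in \cite{GSS, BF}.

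The basic infinite-dimensional class for this problem is that of surfaces of revolution. A trace formula for their nodal counts was derived in \cite{GKS}. The closest predecessor of the present work is the paper \cite{KS} of Karageorge and Smilansky. They consider analytic convex surfaces satisfying a twist condition, and recover the profile from two terms in the asymptotic distribution of the normalized nodal counts, provided that the surface is \emph{mirror symmetric}. The symmetry is essential to their method. Those two terms depend only on the classical action function, which is the same for all rearrangements of a given profile (see \cite{AM} for the same phenomenon in the length spectrum).

For the Laplace spectrum, Zelditch \cite{Ze} dispensed with mirror symmetry by using a quantum correction to the eigenvalues. This correction is bounded, so it is comparable to the mean spacing of the spectrum. A nodal sequence can register it only through occasional exchanges of nearly equal eigenvalues. Our aim is to prove that such exchanges do occur, and that they can be read from the nodal sequence, except in an explicit arithmetic situation.

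\subsection{The model of spheres of revolution}

A \emph{sphere of revolution} is the two-sphere with a smooth rotation invariant metric
$$
 ds^2 = dt^2 + r(t)^2 d\varphi^2, \qquad t\in[0,L], \quad \varphi\in\R/2\pi\Z,
$$
where $r>0$ on $(0,L)$. It is \emph{simple} if $r$ has only one critical point in $(0,L)$ and this point is nondegenerate. Positive curvature implies simplicity. Setting $r=R\sin\theta$ with $R=\max r$ puts a simple metric in the normal form (see \cite[Chapter 4]{Be})
\begin{equation}\label{normal}
 ds^2=R^2\big(w(z)^2d\theta^2+\sin^2\theta\,d\varphi^2\big), \qquad z=\cos\theta .
\end{equation}
Here $w$ is smooth and positive on $[-1,1]$, $w(\pm1)=1$, and $w$ is analytic when the metric is. We write
$$
 w=a+b, \qquad a \ \textrm{even}, \quad b\ \textrm{odd}.
$$
Exchanging the poles replaces $b$ by $-b$, and mirror symmetry means that $b=0$. A special role is played by the even functions
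\begin{equation}\label{akappa}
 a_\kappa(z)=\frac{1}{1-\kappa(1-z^2)}, \qquad \kappa<1 .
\end{equation}

On any sphere of revolution we use the separated real eigenbasis, as in \cite{GKS,KS}. It is indexed by $I=(m,j)\in\Z\times\N^*$ and consists of the functions
$$
 u_{m,j}(t)\cos m\varphi \quad (m\geq0), \qquad u_{|m|,j}(t)\sin |m|\varphi \quad (m<0).
$$
The eigenvalue $\lambda_I=\lambda_{m,j}$ is the $j$-th one with angular momentum $|m|$, and $u_{|m|,j}$ has $j-1$ zeros in $(0,L)$. Hence the number of nodal domains is
\begin{equation}\label{nu}
 \nu(m,j)=2|m|j \quad (m\neq0), \qquad \nu(0,j)=j .
\end{equation}
A \emph{nodal sequence} is a sequence $(\nu(I_n))_{n\geq1}$, where $(I_n)$ enumerates $\Z\times\N^*$ in such a way that $\lambda_{I_n}$ is nondecreasing. Equal eigenvalues may be listed in any order. The indices $I_n$ are not part of the data.

\subsection{The results}

Quantities attached to a second surface $\tilde M$ will carry a tilde.

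\begin{thm}\label{Main}
Let $M$ be a simple sphere of revolution. Assume that $a$ is real-analytic and that $a\neq a_\kappa$ for every rational $\kappa<1$. Let $\tilde M$ be any smooth sphere of revolution having a nodal sequence in common with $M$. Then $\tilde M$ is simple and
$$
 \tilde a=a, \qquad \tilde b^2=b^2 .
$$
In particular, if $M$ is real-analytic, then $\tilde M$ is isometric to $M$ up to scale.
\end{thm}

Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $\{|z|<2\}$ which are odd, real on the real axis, and zero at $\pm1$.

\begin{thm}\label{Counter}
Let $\kappa=1/N$, with $N$ a sufficiently large integer. There is an open ball $\mathcal V\subset\mathcal B$ such that all the metrics (\ref{normal}) with $w=a_\kappa+b$, $b\in\mathcal V$, have a nodal sequence in common. They are analytic, have positive curvature and satisfy the twist condition. Two of them are isometric up to scale only if their odd parts agree up to sign. For $b$ in a dense $G_\delta$ subset of $\mathcal V$, the whole set of nodal sequences is independent of $b$.
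\end{thm}

A few remarks will help to situate these statements.

\begin{itemize}
\item[\textbf{1.}] Theorem \ref{Main} assumes no symmetry, convexity or twist condition. The competitor $\tilde M$ need not be analytic or simple. The excluded surfaces have one of countably many explicit even parts.

\item[\textbf{2.}] An ellipsoid of revolution with axis ratio $e$ has $a=(z^2+e^2(1-z^2))^{1/2}$. Thus every non-round ellipsoid of revolution is determined by its nodal sequence among all spheres of revolution.

\item[\textbf{3.}] By Theorem \ref{Counter}, the result of \cite{KS} becomes false if mirror symmetry is simply deleted from its hypotheses. We do not claim that uniqueness fails for every rational $\kappa$.
\end{itemize}

We prove Theorem \ref{Main} in four steps. \\

\noindent\textit{Step 1. The even part.} A count $2pq$, with $p$ and $q$ prime, reveals its quantum numbers up to their order. Together with Weyl's law this gives the classical Hamiltonian $H$, up to the exchange of its two variables. The Maslov shift rules out the exchange, and we obtain $\tilde a=a$. This first part is in the spirit of \cite{Kl,KS} and occupies Section \ref{S1}. \\

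\noindent\textit{Step 2. Labelling the nodal sequence.} In Section \ref{S2} we show by an arithmetic count that very few indices can be confused with another index having the same nodal count and nearly the same eigenvalue. The remaining indices appear in the same order on both surfaces. \\

\noindent\textit{Step 3. Near coincidences.} In Section \ref{S3} we produce many pairs of indices, in prescribed directions, whose values of $H$ differ by a nearly prescribed amount. For quadratic $H$ this is a form of the Oppenheim conjecture, whose relevance to flat tori is well known \cite{EMM}. For general $H$ we use the osculating quadratic forms, together with the theorems of Ratner \cite{Ra} and Kleinbock--Margulis \cite{KM} and the linearization technique of Dani--Margulis \cite{DM}. Lattices adapted in this way to a curved manifold also appear in \cite{Ber,BY}. \\

\noindent\textit{Step 4. The odd part.} If the quantum corrections of the two surfaces differed by a nonconstant function, one of these pairs would change order. So they differ by a constant, and an Abel inversion gives $\tilde b^2=b^2$ in Section \ref{S4}. That the quantum correction encodes the square of the asymmetry is known from \cite{Ze,CdV11,GW}. \\

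\noindent Theorem \ref{Counter} is proved in Section \ref{SC}.

\section{The eigenvalues of a sphere of revolution}

\subsection{The action function}

For any sphere of revolution, set
$$
 n(\lambda,m)=\frac1\pi\int_0^L\Big(\lambda-\frac{m^2}{r(t)^2}\Big)_+^{1/2}dt .
$$
On the open quadrant $m,n>0$, define $H(m,n)$ by $n(H,m)=n$. This is the classical Hamiltonian in action variables. It is continuous and homogeneous of degree two. We denote by $\Sigma$ the curve $\{H=1\}$, which is the graph of $m\mapsto n(1,m)$ over $0<m<\max r$.

The min-max principle, applied for each $m$, compares the eigenvalues with those of the round sphere:
\begin{equation}\label{rough}
 \lambda_{m,j}\asymp(|m|+j)^2, \qquad (m,j)\neq(0,1).
\end{equation}
The one-dimensional semiclassical Weyl law, with parameter $1/m$, gives
\begin{equation}\label{weyl}
 \lambda_{m,j}\sim H(m,j) \qquad \textrm{as } m,j\to\infty, \quad m/j\to x\in(0,\infty).
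\end{equation}

In the rest of this section the surface is simple and $R=1$. For a smooth even function $\psi$ on $[-1,1]$, let
\begin{equation}\label{abel}
 J[\psi](\sigma)=\frac1\pi\int_{-\sqrt\sigma}^{\sqrt\sigma}\frac{\psi(z)\,dz}{\sqrt{\sigma-z^2}}
 =\frac1\pi\int_0^\sigma\frac{\psi_\flat(\zeta)\,d\zeta}{\sqrt{\sigma-\zeta}},
 \qquad \psi_\flat(\zeta)=\frac{\psi(\sqrt\zeta)}{\sqrt\zeta}.
\end{equation}
The function $J[\psi]$ is smooth on $[0,1]$. The last expression is Abel's transform of $\psi_\flat$. This transform is injective on $L^1(0,1)$ and commutes with integration from $0$.

With $\sigma=1-m^2/\lambda$, the normal form gives
\begin{equation}\label{action}
 n(\lambda,m)=\sqrt\lambda\,A(\sigma), \qquad
 A(\sigma)=\frac1\pi\int_{-\sqrt\sigma}^{\sqrt\sigma}\frac{\sqrt{\sigma-z^2}}{1-z^2}\,a(z)\,dz ,
\end{equation}
and
\begin{equation}\label{period}
 \partial_\lambda n=\frac{\Theta(\sigma)}{2\sqrt\lambda}, \qquad \Theta=J[a]>0 .
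\end{equation}
Consequently $H$ and $a$ determine each other.

\begin{lemma}\label{Hprop}
1. The function $m\mapsto n(1,m)$ is smooth on $[0,1]$, with strictly negative derivative. \\
2. Suppose that $a$ is analytic. Then $H$ is analytic in the open quadrant. It coincides with a quadratic form on some open cone if and only if $a=a_\kappa$ for some $\kappa<1$, and then
\begin{equation}\label{Hkappa}
 H(m,n)=(1-\kappa)(m+n)^2+\kappa m^2 .
\end{equation}
In particular, $\Sigma$ contains a segment only if $a=a_0$, and $H$ is proportional to a rational quadratic form only if $a=a_\kappa$ with $\kappa$ rational.
\end{lemma}

\begin{proof}
For $a=1$ we have $A=1-\sqrt{1-\sigma}$. Since $(a-1)/(1-z^2)$ is smooth, the function $\hat A=A+\sqrt{1-\sigma}$ is smooth on $[0,1]$ in general. Thus
$$
 n(1,m)=\hat A(1-m^2)-m
$$
is smooth on $[0,1]$, with derivative $-1$ at $m=0$. For $m>0$ the derivative is $-2mA'(1-m^2)<0$. This proves the first assertion.

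If $a$ is analytic, so is $A$ on $(0,1)$, and so is $H$ by (\ref{period}). Suppose that $H$ is quadratic on an open cone, hence on the quadrant. Write it as a form in $m$ and $\ell=m+n$. On $\Sigma$ we have $\ell=\hat A(1-m^2)$, so $d\ell/dm=0$ at $m=0$, and the form has no $m\ell$ term. Together with $H(1,0)=1$ and $H(0,1)>0$, this gives (\ref{Hkappa}) for some $\kappa<1$. By (\ref{period}) and the equality $n(m^2,m)=0$, formula (\ref{Hkappa}) is equivalent to
\begin{equation}\label{Thetakappa}
 \Theta(\sigma)=\big((1-\kappa)(1-\kappa+\kappa\sigma)\big)^{-1/2} .
\end{equation}
The right-hand side is $J[a_\kappa]$, and $J$ is injective. Finally, if $\Sigma$ contains a segment, then $H$ is the square of a linear form on an open cone, which forces $\kappa=0$ in (\ref{Hkappa}).
\end{proof}

\subsection{The quantum correction}

We introduce
$$
 h(I)=H\big(|m|,j-\tfrac12\big), \qquad \sigma_I=1-\frac{m^2}{h(I)},
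$$
and
\begin{equation}\label{D}
 D(\sigma)=\frac{1}{3\Theta(\sigma)}\,\frac{d^2}{d\sigma^2}J\big[z^2(1-z^2)c\big](\sigma), \qquad c=\frac{a}{a^2-b^2}.
\end{equation}
Note that $c$ is the even part of $1/w$, and that $D$ is smooth on $[0,1]$.

\begin{prop}\label{Asym}
There is a symbol $\rho$ of order $-1$ on $\R^2$, even in its first variable, such that for all but finitely many $I=(m,j)$,
\begin{equation}\label{asym}
 \lambda_I=h(I)+D(\sigma_I)+\rho\big(m,|m|+j-\tfrac12\big).
\end{equation}
In particular, $\lambda_I-h(I)$ is bounded.
\end{prop}

\begin{proof}
We use a theorem of Colin de Verdi\`ere \cite[Theorem 6.1]{CdV80} (see also \cite{Bl,Ze}). On a simple sphere of revolution, the eigenvalues with angular momentum $m$ are the numbers $\Phi(m,k+\frac12)$, $k\geq|m|$, where
$$
 \Phi\sim\Phi_2+\Phi_0+\Phi_{-1}+\cdots
$$
is a classical symbol with no term of order one, and $\Phi_2(m,\ell)=H(|m|,\ell-|m|)$ for $\ell\geq|m|$. Since $\partial_\ell\Phi_2>0$, we have $k=|m|+j-1$ for large indices. As $\lambda_{-m,j}=\lambda_{m,j}$, we may take $\Phi$ even in $m$. It remains to identify $\Phi_0$, and by continuity it suffices to do so for $0<\sigma<1$.

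In the conformal coordinate $y$, defined by $dy=dt/r$, the separated equation reads
$$
 -\hbar^2u''+Vu=Eu \ \textrm{ on } \R, \qquad \hbar=\lambda^{-1/2}, \quad V=z^2-1, \quad E=\sigma-1 .
$$
The potential $V$ is a nondegenerate single well. For $E$ in a compact subset of $(-1,0)$, the Bohr--Sommerfeld rule \cite{CdV05} is
$$
 \frac1{2\pi}\oint\sqrt{E-V}\,dy-\frac{\hbar^2}{48\pi}\frac{d^2}{dE^2}\oint\frac{V'^2\,dy}{\sqrt{E-V}}=\hbar\big(j-\tfrac12\big)+O(\hbar^3).
$$
Since $dy=-w\,dz/(1-z^2)$, the two loop integrals equal $2\pi A(\sigma)$ and $8\pi J[z^2(1-z^2)c](\sigma)$. Therefore
$$
 n(\lambda,m)=j-\tfrac12+\frac{\Theta(\sigma)D(\sigma)}{2\sqrt\lambda}+O(\lambda^{-1}).
$$
By (\ref{period}), this gives $\lambda=h(I)+D(\sigma_I)+O(\lambda^{-1/2})$, so $\Phi_0=D$.
\end{proof}

For the round sphere, $D=-\frac14$, in agreement with $k(k+1)=(k+\frac12)^2-\frac14$.

\section{The inverse nodal problem}

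Throughout this section, $M$ and $\tilde M$ are as in Theorem \ref{Main}. We fix enumerations $(I_n)$ and $(\tilde I_n)$ such that $\nu(I_n)=\nu(\tilde I_n)$ for all $n$, and we write
$$
 \lambda_{(n)}=\lambda_{I_n}, \qquad \tilde\lambda_{(n)}=\tilde\lambda_{\tilde I_n}.
$$
We scale $M$ so that $R=1$, and $\tilde M$ so that the two areas are equal. By Lemma \ref{Hprop}, the curvature of $\Sigma$ has only isolated zeros.

We shall use the following fact twice. If $f$ is analytic on an interval, $\tilde f$ is smooth and $\tilde f^2=f^2$, then $\tilde f=\pm f$. Indeed, a change of sign at a zero of finite order would destroy smoothness.

\subsection{Determination of the even part}\label{S1}

\begin{prop}\label{Even}
The surface $\tilde M$ is simple, and $\tilde H=H$. Consequently $\tilde R=1$ and $\tilde a=a$.
\end{prop}

\begin{proof}
Set $H^*(m,n)=H(n,m)$, and define $\tilde H^*$ in the same way. \\

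\noindent\textit{(i) Products of two primes.} Fix $x>0$. By the prime number theorem, there are distinct odd primes $p,q\to\infty$ with $p/q\to x$. The indices with nodal count $2pq$ are
$$
 (\pm p,q), \quad (\pm q,p), \quad (\pm1,pq), \quad (\pm pq,1), \quad (0,2pq).
$$
By (\ref{rough}), the first four have much smaller eigenvalues than the others, on both surfaces. Let $n_1$ and $n_4$ be the positions of the first and fourth occurrences of $2pq$ in the common nodal sequence. Then
\begin{equation}\label{minmax}
 \lambda_{(n_1)}=\min(\lambda_{p,q},\lambda_{q,p}), \qquad \lambda_{(n_4)}=\max(\lambda_{p,q},\lambda_{q,p}),
\end{equation}
and likewise on $\tilde M$. Weyl's law gives $\lambda_{(n)}\sim\tilde\lambda_{(n)}$. From (\ref{weyl}) we deduce that, at every point of the open quadrant,
\begin{equation}\label{pair}
 \{\tilde H,\tilde H^*\}=\{H,H^*\} \quad \textrm{as unordered pairs}.
\end{equation}

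\noindent\textit{(ii) The surface $\tilde M$ is simple.} By (\ref{pair}), the curve $\tilde\Sigma$ lies in the union of $\Sigma$ and of its mirror image in the diagonal. Both are Lipschitz graphs by Lemma \ref{Hprop}. So the continuous function $m\mapsto\tilde n(1,m)$ is Lipschitz. Applying Fatou's lemma to its difference quotients, we find that
$$
 m\int_{\{\tilde r>m\}}\frac{dt}{\tilde r\sqrt{\tilde r^2-m^2}}
$$
is bounded for $m>0$.

Suppose that $t_1$ is a critical point of $\tilde r$ with $\tilde r''(t_1)\geq0$, and take $m=\tilde r(t_1)-\eta$ with $\eta\downarrow0$. If $\tilde r''(t_1)>0$, the integral is at least a constant times $\log(1/\eta)$. If $\tilde r''(t_1)=0$, then $0<\tilde r-m\leq2\eta$ on an interval of length $\asymp\eta^{1/3}$, and the integral is at least a constant times $\eta^{-1/6}$. Both cases are impossible. Every critical point is thus a nondegenerate maximum, so there is only one. \\

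\noindent\textit{(iii) The exchange of the two variables.} We now know that $\tilde H$ is smooth. By (\ref{pair}),
$$
 \tilde H+\tilde H^*=H+H^*, \qquad (\tilde H-\tilde H^*)^2=(H-H^*)^2 .
$$
Hence $\tilde H=H$ or $\tilde H=H^*$ on the whole quadrant. Suppose that $\tilde H=H^*\neq H$.

The geodesics on an invariant torus are closed exactly when the slope of $\Sigma$ at the corresponding point is rational. The slopes of $\Sigma$ and $\tilde\Sigma$ are analytic and nonconstant. So on both surfaces the closed geodesics form a set of measure zero. By the Duistermaat--Guillemin theorem \cite{DG}, the two counting functions are then equal to $\frac{\mathrm{Area}}{4\pi}\lambda+o(\sqrt\lambda)$, and
$$
 \lambda_{(n)}-\tilde\lambda_{(n)}=o(\sqrt n).
$$
Take $x$ in the nonempty open set where $H(x,1)<H(1,x)$. For $p,q$ as above, (\ref{minmax}) gives $\lambda_{(n_1)}=\lambda_{p,q}$ and $\tilde\lambda_{(n_1)}=\tilde\lambda_{q,p}$. By Proposition \ref{Asym},
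$$
 H\big(p,q-\tfrac12\big)-H\big(p-\tfrac12,q\big)=o(p).
$$
Thus $\partial_1H=\partial_2H$ on an open cone, and $\Sigma$ contains a segment. This is excluded, so $\tilde H=H$.

Finally, $\tilde R=1$ because $\tilde R$ is the abscissa of the endpoint of $\tilde\Sigma$, and $\tilde a=a$ by (\ref{period}).
\end{proof}

\subsection{Labelling the nodal sequence}\label{S2}

The two surfaces now have the same function $h$. Choose $C_0$ such that
$$
 |\lambda_I-h(I)|\leq C_0, \qquad |\tilde\lambda_I-h(I)|\leq C_0 \qquad \textrm{for all } I .
$$
We call $I\in(\N^*)^2$ \emph{ambiguous} if there is an index $I''=(m'',j'')\neq I$ with $m''\geq0$ such that
\begin{equation}\label{amb}
 \nu(I'')=\nu(I), \qquad |h(I'')-h(I)|\leq4C_0 .
\end{equation}

\begin{lemma}\label{Order}
If $I,I'\in(\N^*)^2$ are not ambiguous and $\lambda_I<\lambda_{I'}$, then $\tilde\lambda_I\leq\tilde\lambda_{I'}$.
\end{lemma}

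\begin{proof}
Both $\lambda_{(n)}$ and $\tilde\lambda_{(n)}$ are within $C_0$ of the $n$-th smallest value of $h$, counted with multiplicity. Hence $|h(I_n)-h(\tilde I_n)|\leq4C_0$. If $I_n$ is not ambiguous, it follows that $\tilde I_n=I_n$ up to the sign of $m$. Apply this to the positions $n<n'$ of $I$ and $I'$.
\end{proof}

We next show that ambiguous indices are rare. The \emph{direction} of $(m,j)$ is the ratio $x=m/j$. The notation $|I|\asymp T$ means $T/K\leq|I|\leq KT$ for an arbitrary fixed $K$, on which the implied constants may depend.

\begin{lemma}\label{Rare}
There is a dense set of directions, each contained in an open cone in which the number of ambiguous indices with $|I|\asymp T$ is $O(T\log^2T)$.
\end{lemma}

\begin{proof}
The function
$$
 \xi(x)=\frac{x}{H(x,1)}=\frac{mj}{H(m,j)}
$$
is positive and analytic on $(0,\infty)$, and tends to zero at both ends. Choose $x_0$ such that $\xi(x_0)$ is a regular value. This excludes only countably many directions. For $x$ near $x_0$, the solutions of $\xi(x'')=\xi(x)$ are $x''=x$ and finitely many other analytic branches $x''=\chi(x)$. Below, we shall move $x_0$ slightly to avoid the zeros of finitely many nonzero analytic functions, and shrink the cone around it.

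Let $I=(m,j)$ lie in this cone, with $|I|\asymp T$ large, and let $I''$ satisfy (\ref{amb}). Then $|I''|\asymp T$ and $\nu(I'')\asymp T^2$. Hence $m''\neq0$, $m''j''=mj$, and $m'',j''\asymp T$. The direction $x''$ of $I''$ satisfies $\xi(x'')=\xi(x)+O(1/T)$.

The case $x''=x+O(1/T)$ cannot occur. Indeed, since $\xi'(x_0)\neq0$, the derivative of $h$ with respect to arc length along the hyperbola $mj=\mathrm{const}$ has size $\asymp T$ near $I$. This would give $|h(I'')-h(I)|\gtrsim T$.

We may therefore fix one of the other branches, with $x''=\chi(x)+O(1/T)$. Put
$$
 p=\frac{m}{m''}=\frac{j''}{j}=\frac{p_1}{p_2}, \qquad q=\frac{m}{j''}=\frac{m''}{j}=\frac{q_1}{q_2},
$$
with both fractions in lowest terms. We have $(m,j)=(p_1\alpha_1,p_2\alpha_2)$ for some integers with $\alpha_1/\alpha_2=q$. Thus
\begin{equation}\label{factor}
 m=kp_1q_1, \qquad j=kp_2q_2, \qquad k\in\N^* .
\end{equation}
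Since $x=pq$ and $x''=q/p$,
$$
 p=p_*(x)+O(1/T), \qquad q=q_*(x)+O(1/T),
$$
where $p_*=\sqrt{x/\chi(x)}$ and $q_*=\sqrt{x\chi(x)}$. The function $p_*$ is not constant. Otherwise, by analytic continuation, $\xi$ would be invariant under a nontrivial dilation of $(0,\infty)$, which contradicts its limits at the ends. We may assume that $p_*'\neq0$ on the cone. \\

\noindent\textit{Case 1: $q_*$ is not constant.} We may also assume that $q_*'\neq0$. Then each of $p,q$ determines the other up to $O(1/T)$. Consider the dyadic ranges $U\leq p_2<2U$ and $V\leq q_2<2V$, where $UV\lesssim T$ by (\ref{factor}). If $U\leq V$, there are $O(U^2)$ choices of $p$, then $O(1+V^2/T)$ choices of $q$, and $O(T/UV)$ choices of $k$. The product is
$$
 O(TU/V+UV)=O(T).
$$
The case $V\leq U$ is symmetric. Summing over $U$ and $V$ gives $O(T\log^2T)$. \\

\noindent\textit{Case 2: $q_*$ is a constant $q_0$.} Here $q=q_0+O(1/T)$. In a dyadic range $V\leq q_2<2V$ with $V\geq\sqrt T$, there are $O(V^2/T)$ choices of $q$ and $O(T^2/V^2)$ choices of $(kp_1,kp_2)$. These ranges contribute $O(T\log T)$ in total.

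There remain $O(1)$ fractions $q$, with $q_2\leq2\sqrt T$. Fix one of them, so that $I''=(qj,m/q)$. The identity $\xi(x)=\xi(q_0^2/x)$ means that $H(m,n)=H(q_0n,m/q_0)$. Differentiating in $m$, we get $\partial_2H(q_0n,m/q_0)=q_0\partial_1H(m,n)$. Taylor's formula now gives
\begin{equation}\label{case2}
 h(I)-h(I'')=(q-q_0)\mu_q(x)j^2+\beta(x)j+O(1),
\end{equation}
where
$$
 \mu_q(x)=\frac{H(q_0,x/q_0)-H(q,x/q)}{q-q_0}, \qquad \beta(x)=\tfrac12\big(q_0\partial_1H-\partial_2H\big)(x,1),
$$
and $\mu_q$ is extended by continuity to $q=q_0$.

Since $H(q,x/q)=x/\xi(q^2/x)$ and $\xi'(\chi(x))\neq0$, the functions $\mu_q$, $1/\mu_q$ and $\mu_q'$ are uniformly bounded. The function $\beta$ is not identically zero, because $\Sigma$ contains no segment. So we may assume that it is bounded away from zero. The left-hand side of (\ref{case2}) is bounded, whence
$$
 |q-q_0|\asymp\frac1T, \qquad j=-\frac{\beta(x)}{(q-q_0)\mu_q(x)}+O(1).
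$$
Thus $I$ lies within distance $O(1)$ of a curve of length $O(T)$. There are $O(T)$ such indices.
\end{proof}

We also need a classical bound, going back to Jarn\'{\i}k and van der Corput.

\begin{lemma}\label{Curve}
Consider a closed cone in the open quadrant, over which the curvature of $\Sigma$ does not vanish. For fixed $C$ and $t\asymp T^2$, the number of indices $I$ in this cone with $|h(I)-t|\leq C$ is $O(T^{2/3})$.
\end{lemma}

\begin{proof}
The points $(m,j-\frac12)$ lie within $O(1/T)$ of an arc of $\sqrt t\,\Sigma$, of length $O(T)$ and curvature $\asymp1/T$. Cut it into pieces of length $\e T^{1/3}$. Three of the points near one piece span a triangle of area $O(\e^3)+o(1)$. For small $\e$ this is less than $1/2$, so the three points are collinear. A line meets the $O(1/T)$-neighbourhood of the arc in a set of length $O(1)$, made of boundedly many intervals. Hence each piece carries $O(1)$ points.
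\end{proof}

\subsection{Near coincidences of eigenvalues}\label{S3}

The exclusion of the nonzero rational values of $\kappa$ is needed only for the next result.

\begin{prop}\label{Opp}
Let $\mathcal C_1,\mathcal C_2$ be nonempty open cones in the open quadrant, and let $W$ be a nonempty open interval. There is $K$ such that, for all large $T$, at least $T^2/K$ pairs of indices $(I,I')\in\mathcal C_1\times\mathcal C_2$ satisfy
$$
 T/K\leq|I|,|I'|\leq KT, \qquad h(I)-h(I')\in W .
$$
\end{prop}

We first recall the results that we use. A continuous function $f$ is \emph{$(C,\alpha)$-good} on an open set of $\R^2$ if, for every ball $B'$ in that set and every $\e>0$,
$$
 \big|\{s\in B':|f(s)|<\e\}\big|\leq C\Big(\frac{\e}{\sup_{B'}|f|}\Big)^\alpha|B'| .
$$

\begin{itemize}
\item[(A)] \cite[Lemma 3.1 and Proposition 3.4]{KM}. All the elements of a finite-dimensional space of analytic functions are $(C,\alpha)$-good near a given point, with the same $C$ and $\alpha$ and on the same neighbourhood. So are maxima of absolute values of such elements.

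\item[(B)] \cite[Theorem 5.2]{KM}. Let $B$ be a ball, and let $g:81B\to SL_4(\R)$ be continuous. Assume that, for every nonzero decomposable $\omega\in\bigwedge^k\Z^4$, $1\leq k\leq4$, the function $\|g(s)\omega\|$ is $(C,\alpha)$-good on $81B$ and has supremum at least $\rho_0\in(0,\frac14]$ on $B$. Then, for $\e\leq\rho_0$, the set of $s\in B$ such that $g(s)\Z^4$ contains a nonzero vector of norm less than $\e$ has measure $O((\e/\rho_0)^\alpha|B|)$. The implied constant depends only on $C$.

\item[(C)] Ratner \cite{Ra}, see also \cite{DM}. Let $Q$ be a nondegenerate indefinite quadratic form on $\R^4$, and let $\Gamma$ be a subgroup of finite index in $SL_4(\Z)$. If $g\in SL_4(\R)$ and $Q\circ g$ is not proportional to a rational form, then $SO(Q)g\Gamma$ is dense in $SL_4(\R)/\Gamma$.
\end{itemize}
Norms on vectors, exterior powers and symmetric matrices are maximum norms in the standard bases. \\

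\noindent\textit{The osculating quadratic forms.} On pairs of points of the quadrant, let $F(\zeta,\zeta')=H(\zeta)-H(\zeta')$. We are looking for points $v$ with $F(v)\in W$ in the set
$$
 \Lambda=\Z^4+\big(0,\tfrac12,0,\tfrac12\big).
$$
Note that $\Lambda=-\Lambda$, and that $\Lambda$ is invariant under the principal congruence subgroup $\Gamma\subset SL_4(\Z)$ of level two. We set $X=SL_4(\R)/\Gamma$.

Choose arcs $\gamma_i\subset\Sigma\cap\mathcal C_i$ with nonvanishing curvature. Euler's identities give
$$
 \tfrac12H''(\gamma_i)[\gamma_i,\gamma_i]=1, \qquad H''(\gamma_i)[\gamma_i,\dot\gamma_i]=0 .
$$
Moreover $H''(\gamma_i)[\dot\gamma_i,\dot\gamma_i]=-\nabla H\cdot\ddot\gamma_i\neq0$. We can thus parametrize $\gamma_i$ analytically by $s_i$ near $0$, in such a way that $\frac12H''(\gamma_i)[\dot\gamma_i,\dot\gamma_i]=\e_i\in\{\pm1\}$. For $s=(s_1,s_2)$, consider the basis of $\R^4$ given by
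$$
 e_1=(\gamma_1,\gamma_2), \quad e_2=(\dot\gamma_1,0), \quad e_3=(0,\dot\gamma_2), \quad e_4=\tfrac14(\gamma_1,-\gamma_2).
$$
In this basis, the form $Q_s(v)=\frac12F''(e_1(s))[v,v]$ becomes
$$
 Q(y)=y_1y_4+\e_1y_2^2-\e_2y_3^2 .
$$
Let $E(s)$ be the matrix with columns $e_i(s)$. Reversing $\gamma_1$ if necessary, we may assume that $\det E>0$. Put
$$
 \delta=(\det E)^{1/4}, \qquad g_T(s)=\mathrm{diag}(T^{-1},1,1,T)\,\delta(s)E(s)^{-1}\in SL_4(\R).
$$
Then $Q\circ g_T(s)=\delta(s)^2Q_s$, and the relation $y=g_T(s)v$ means that
\begin{equation}\label{v}
 v=\delta^{-1}\big(Ty_1e_1+y_2e_2+y_3e_3+T^{-1}y_4e_4\big).
\end{equation}

We fix a small ball $B$ centred at $0$ and a nonempty open interval $W_0$, such that all the intervals $\delta(s)^{-2}W_0$, $s\in B$, lie in one compact subset of $W$. The constants and the matrix coefficients of $g_T(s)$, acting on exterior powers and on quadratic forms, lie in a finite-dimensional space of analytic functions of $s$ that does not depend on $T$. By (A), we may assume that the elements of this space are $(C,\alpha)$-good on $81B$.

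\begin{lemma}\label{Nondiv}
There is a compact set $\mathcal K\subset X$ such that, for all $T\geq1$,
$$
 \big|\{s\in B:g_T(s)\Gamma\notin\mathcal K\}\big|\leq|B|/4 .
$$
\end{lemma}

\begin{proof}
Let $0\neq\omega\in\bigwedge^k\R^4$, with $1\leq k\leq3$. Consider the coordinates of $g_1(s)\omega$ which are not contracted by $\mathrm{diag}(T^{-1},1,1,T)$, and suppose that they all vanish on $B$. According to the value of $k$, the vector $\omega$ then belongs, for every $s\in B$, to
$$
 \R e_1, \qquad e_1\wedge(\R e_2+\R e_3), \qquad \textrm{or} \qquad \R\,e_1\wedge e_2\wedge e_3 .
$$
In each case $e_1(s)$ stays in a fixed proper subspace of $\R^4$. This is impossible, because the tangent vectors to each of the curved arcs $\gamma_i$ span $\R^2$.

By compactness of the unit sphere, there is $\rho_0\in(0,\frac14]$ such that $\sup_B\|g_T(s)\omega\|\geq\rho_0\|\omega\|$ for all $\omega$ and all $T\geq1$. The case $k=4$ is trivial. The lemma follows from (B) and Mahler's criterion, since $X$ is a finite cover of the space of unimodular lattices.
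\end{proof}

We now show that $g_T(s)\Gamma$ is seldom close to a point where (C) does not apply. Let $\mathcal P_d$ be the set of quadratic forms whose matrix is integral, with determinant $d\neq0$. For $P\in\mathcal P_d$, put
$$
 f_P(g)=\|P\circ g^{-1}-t_dQ\|, \qquad t_d=|d/\det Q|^{1/4},
$$
and define the open sets
$$
 Y_d(\e)=\{g\Gamma\in X: f_P(g)<\e \textrm{ for some } P\in\mathcal P_d\}.
$$
If $Q\circ g$ is proportional to a rational form, then for some $d$ the point $g\Gamma$ lies in $Y_d(\e)$ for every $\e>0$.

\begin{lemma}\label{Lin}
For each $d\neq0$ there is $T_d$ such that, uniformly for $T\geq T_d$,
$$
 \big|\{s\in B:g_T(s)\Gamma\in\mathcal K\cap Y_d(\e)\}\big|=O(\e^\alpha) \qquad \textrm{as } \e\to0 .
$$
\end{lemma}

\begin{proof}
\textit{(i)} Let $P\neq0$ be a real quadratic form which vanishes on $e_1(B)$. We claim that $P$ is nondegenerate and is not integral. Write
$$
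 P(\zeta,\zeta')=P_1(\zeta)+P_{12}(\zeta,\zeta')+P_2(\zeta'),
$$
with $P_{12}$ bilinear. The mixed derivative of $P(e_1(s))=0$ gives $P_{12}(\dot\gamma_1,\dot\gamma_2)=0$ for all $s$. So $P_{12}=0$, because the arcs are curved. Next, $P_1(\gamma_1)=-P_2(\gamma_2)$ is a constant $c_1$, and $c_1\neq0$ since $P\neq0$. By homogeneity and analyticity, $P_1=c_1H=-P_2$ on the quadrant. Hence $P$ is nondegenerate. It is not integral, by Lemma \ref{Hprop} and the hypothesis on $a$. \\

\noindent\textit{(ii)} We claim that, for $T$ large,
\begin{equation}\label{escape}
 \sup_{s\in B}f_P(g_T(s))\geq1 \qquad \textrm{for all } P\in\mathcal P_d .
\end{equation}
Suppose that this fails along sequences $T_n\to\infty$ and $P^{(n)}\in\mathcal P_d$. Evaluating the forms on the first vector of the standard basis, where $Q$ vanishes, we get
$$
 \sup_B|P^{(n)}(e_1(s))|=O(T_n^{-2}).
$$
If $P^{(n)}$ has a bounded subsequence, we obtain an integral form vanishing on $e_1(B)$. Otherwise, a limit point of $P^{(n)}/\|P^{(n)}\|$ is a nonzero degenerate form vanishing on $e_1(B)$. Both conclusions contradict (i). \\

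\noindent\textit{(iii)} There is $\eta\in(0,1)$ such that, whenever $g\Gamma\in\mathcal K$, at most one $P\in\mathcal P_d$ satisfies $f_P(g)<\eta$. Indeed, write $g=g_0\gamma$, with $\gamma\in\Gamma$ and $g_0$ in a fixed compact set. For two such forms $P$ and $P'$, the integral matrix of $(P-P')\circ\gamma^{-1}$ has norm $O(\eta)$, so it vanishes if $\eta$ is small.

Let $\e<\eta$, let $T$ satisfy (\ref{escape}), and let $Z$ be the set to be estimated. For $s\in Z$, denote by $P_s$ the unique form with $f_{P_s}(g_T(s))<\e$. Let $B_s$ be the largest open ball centred at $s$ on which $f_{P_s}\circ g_T<\eta$. By (\ref{escape}), $B_s\subset3B$, and the supremum of $f_{P_s}\circ g_T$ on $B_s$ equals $\eta$. If $s'\in Z\cap B_s$, uniqueness gives $P_{s'}=P_s$. Since $f_{P_s}\circ g_T$ is $(C,\alpha)$-good,
$$
 |Z\cap B_s|\leq C(\e/\eta)^\alpha|B_s| .
$$
Besicovitch's covering theorem concludes the proof.
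\end{proof}

\begin{proof}[Proof of Proposition \ref{Opp}]
For $K\geq1$, let $\mathcal O_K\subset X$ be the open set of the points $g\Gamma$ for which $g\Lambda$ contains a vector $y$ with
$$
 Q(y)\in W_0, \qquad \|y\|<K, \qquad y_1>1/K .
$$
We first check that $g\Gamma\in\bigcup_K\mathcal O_K$ whenever $Q\circ g$ is not proportional to a rational form.

Consider the set of $g\Gamma$ for which $g\Lambda$ contains four linearly independent vectors with $Q$-values in $W_0$. This set is open and invariant under $SO(Q)$. It is also nonempty. Indeed, for $0\neq c_2\in W_0$, the form $Q$ takes the value $c_2$ at the four vectors
$$
 (1,0,0,c_2), \quad (2,0,0,c_2/2), \quad (1,u,0,c_2-\e_1u^2), \quad (1,0,1,c_2+\e_2).
$$
Their determinant is a nonzero multiple of $u$. For a suitable $u$ they are therefore the images, under an element of $SL_4(\R)$, of four independent vectors of $\Lambda$. By (C), the set contains every $g\Gamma$ for which $Q\circ g$ is not proportional to a rational form. At such a point, one of the four vectors has $y_1\neq0$, and we can arrange that $y_1>0$ because $\Lambda=-\Lambda$.

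For each $d$, choose $\eta_d>0$ so that the measure in Lemma \ref{Lin}, with $\e=\eta_d$, is at most $2^{-|d|}|B|/8$ for $T\geq T_d$. The open sets $\mathcal O_K$ and $Y_d(\eta_d)$ cover $X$. So the compact set $\mathcal K$ is covered by one $\mathcal O_K$ and finitely many $Y_d(\eta_d)$. By Lemmas \ref{Nondiv} and \ref{Lin}, for all large $T$,
\begin{equation}\label{half}
 \big|\{s\in B:g_T(s)\Gamma\in\mathcal O_K\}\big|\geq|B|/2 .
\end{equation}

For each $s$ in this set, (\ref{v}) provides a point $v\in\Lambda$ such that
$$
 v=\tau e_1(s)+O(1), \qquad \tau\asymp T, \qquad Q_s(v)\in\delta(s)^{-2}W_0 .
$$
By homogeneity, $Q_s$ is the second-order Taylor polynomial of $F$ at $\tau e_1(s)$, and the third derivatives of $F$ are $O(1/T)$ near that point. Hence $F(v)=Q_s(v)+O(1/T)$ belongs to $W$ for large $T$. Writing $v=(m,j-\frac12,m',j'-\frac12)$, we obtain a pair $(I,I')$ of the required kind.

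Finally, the directions of the two halves of $v$ determine $s$ up to $O(1/T)$. So one point $v$ accounts for a set of parameters of measure $O(T^{-2})$. By (\ref{half}), the number of distinct pairs is at least a constant times $T^2$. It remains to enlarge $K$.
\end{proof}

\subsection{Determination of the odd part}\label{S4}

\begin{prop}\label{Const}
The function $\tilde D-D$ is constant.
\end{prop}

\begin{proof}
Suppose that it is not. Directions correspond homeomorphically to the values $\sigma=1-m^2/H(m,n)$ in $(0,1)$. We can therefore choose two directions, with values $\sigma_1$ and $\sigma_2$, such that
$$
 \tilde u:=\tilde D(\sigma_2)-\tilde D(\sigma_1)\ <\ u:=D(\sigma_2)-D(\sigma_1).
$$
We may take them in the dense set of Lemma \ref{Rare}, and away from the zeros of the curvature of $\Sigma$. Choose small cones $\mathcal C_1,\mathcal C_2$ around them, in which Lemmas \ref{Rare} and \ref{Curve} apply. If the cones are small enough, Proposition \ref{Asym} shows that, for large $I\in\mathcal C_1$ and $I'\in\mathcal C_2$,
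\begin{align*}
 \big|\lambda_I-\lambda_{I'}-\big(h(I)-h(I')-u\big)\big|&<(u-\tilde u)/3,\\
 \big|\tilde\lambda_I-\tilde\lambda_{I'}-\big(h(I)-h(I')-\tilde u\big)\big|&<(u-\tilde u)/3 .
\end{align*}
Apply Proposition \ref{Opp}, taking for $W$ the open middle third of $(\tilde u,u)$. We obtain at least $T^2/K$ pairs with $|I|,|I'|\asymp T$ and
$$
 \lambda_I<\lambda_{I'}, \qquad \tilde\lambda_I>\tilde\lambda_{I'} .
$$
By Lemma \ref{Order}, each of these pairs contains an ambiguous index. By Lemma \ref{Rare} there are $O(T\log^2T)$ such indices, and by Lemma \ref{Curve} each belongs to $O(T^{2/3})$ pairs. Thus
$$
 T^2/K=O(T^{5/3}\log^2T),
$$
which is absurd for large $T$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
Let $\delta_0=\tilde D-D$, and set $\psi=z^2(1-z^2)(\tilde c-c)$. Since $\tilde a=a$, formula (\ref{D}) gives
$$
 \frac{d^2}{d\sigma^2}J[\psi]=3\delta_0J[a].
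$$
The functions $b$ and $\tilde b$ vanish at $0$. So $\psi=O(z^4)$ and $J[\psi]=O(\sigma^2)$. We integrate twice from $0$ and invert Abel's transform (\ref{abel}), which yields
$$
 \psi_\flat(\zeta)=3\delta_0\int_0^\zeta(\zeta-t)\,a_\flat(t)\,dt, \qquad 0<\zeta\leq1 .
$$
At $\zeta=1$ the left-hand side vanishes, whereas the integral is positive. Hence $\delta_0=0$ and $\psi=0$. Thus $\tilde c=c$, that is, $\tilde b^2=b^2$.

If $M$ is analytic, it follows that $\tilde b=\pm b$. The two normalized metrics then agree, possibly after the exchange of the poles.
\end{proof}

\section{The exceptional family}\label{SC}

In this section we prove Theorem \ref{Counter}. Let $\kappa=1/N$ and $w=a_\kappa+b$. By (\ref{Hkappa}), whatever the odd part $b$,
\begin{equation}\label{discrete}
 h(m,j)=(1-\kappa)\big(|m|+j-\tfrac12\big)^2+\kappa m^2\ \in\ \frac{1-\kappa}{4}+\kappa\Z .
\end{equation}
The curve $\Sigma$ is an arc of an ellipse. Its curvature does not vanish, which is the twist condition of \cite{KS}. \\

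\noindent\textit{Step 1. The quantum correction is small and monotone.} For $b=0$ we have $c=1-\kappa+\kappa z^2$. Using (\ref{D}), (\ref{Thetakappa}) and
$$
 J[z^2]=\tfrac12\sigma, \qquad J[z^4]=\tfrac38\sigma^2, \qquad J[z^6]=\tfrac5{16}\sigma^3,
$$
we find
$$
 D(\sigma)=\Big(\frac{2\kappa-1}{4}-\frac58\kappa\sigma\Big)\sqrt{(1-\kappa)(1-\kappa+\kappa\sigma)} .
$$
Thus $D'=-\frac34\kappa+O(\kappa^2)$, uniformly on $[0,1]$. Fix $N$ large. There is a ball $\mathcal U\subset\mathcal B$ centred at $0$ such that, for $b\in\mathcal U$, the function $w$ lies between $\frac12$ and $2$, the curvature $(w-zw')/w^3$ is positive, and
\begin{equation}\label{mono}
 -\tfrac9{10}\kappa\leq D'\leq-\tfrac12\kappa \qquad \textrm{on } [0,1].
\end{equation}

\noindent\textit{Step 2. The order of the large eigenvalues.} For indices with $m\geq0$, write $I\prec I'$ if $h(I)<h(I')$, or if $h(I)=h(I')$ and $m<m'$. This total order does not depend on $b$. We claim that for each $b\in\mathcal U$ there is $n(b)$ such that
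\begin{equation}\label{eventual}
 I\prec I' \ \textrm{ and } \ h(I)\geq n(b) \quad\Longrightarrow\quad \lambda_I<\lambda_{I'} .
\end{equation}
If $h(I)<h(I')$, the difference is at least $\kappa$ by (\ref{discrete}). The oscillation of $D$ is at most $\frac9{10}\kappa$, so the claim follows from (\ref{asym}).

If $h(I)=h(I')=t$, we differentiate the right-hand side of (\ref{asym}) along the ellipse $(1-\kappa)\ell^2+\kappa m^2=t$, in the region $0\leq m\leq\ell$. By (\ref{mono}),
$$
 \frac{d}{dm}D(1-m^2/t)\geq\frac{\kappa m}{t}.
$$
Since $\rho$ is a symbol of order $-1$ which is even in $m$, we have $\partial_m\rho=O(mt^{-3/2})$. Moreover $\partial_\ell\rho=O(t^{-1})$ and $d\ell/dm=O(mt^{-1/2})$. So the derivative of $\rho$ along the ellipse is $O(mt^{-3/2})$. For large $t$ the total derivative is positive when $m>0$, and (\ref{eventual}) follows. \\

\noindent\textit{Step 3. A common enumeration.} Each $\lambda_I$ is continuous in $b$. Hence the sets
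$$
 \mathcal U_n=\{b\in\mathcal U:\ \lambda_I\leq\lambda_{I'} \textrm{ whenever } I\prec I' \textrm{ and } h(I)\geq n\}
$$
are closed in $\mathcal U$. They cover $\mathcal U$ by (\ref{eventual}). By Baire's theorem, one of them contains an open ball $\mathcal V$.

There are finitely many $I$ with $h(I)<n$, and (\ref{rough}) holds uniformly on $\mathcal U$. So only finitely many of the remaining differences $\lambda_I-\lambda_{I'}$ can change sign on $\mathcal V$. After shrinking $\mathcal V$ finitely many times, every difference $\lambda_I-\lambda_{I'}$ is either nonnegative throughout $\mathcal V$ or nonpositive throughout $\mathcal V$.

For fixed $m$, the eigenvalues are simple and come from an analytic family of quadratic forms. They are therefore analytic in $b$ along segments. So each difference either vanishes identically on $\mathcal V$ or has a nowhere dense zero set. Removing these countably many zero sets leaves a dense $G_\delta$ set $\mathcal V'$. On $\mathcal V'$, all the inequalities and equalities between eigenvalues are independent of $b$, and so is the set of nodal sequences. By continuity, an enumeration which is nondecreasing on $\mathcal V'$ is nondecreasing on all of $\mathcal V$. This gives a common nodal sequence. \\

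\noindent\textit{Step 4. The metrics are distinct.} All these metrics have the same area, so a homothety between two of them is an isometry. They are not round, so their Killing fields form a one-dimensional space. An isometry thus preserves $\partial_\varphi$ up to sign, hence preserves its length $\sin\theta$. It follows that it maps $z$ to $\pm z$, and the two odd parts agree up to sign. Theorem \ref{Counter} is proved. \qed

\section{Some perspectives}

We close with three questions which the present arguments do not settle. \\

\noindent\textbf{1.} For $a=a_\kappa$ with $\kappa$ rational and nonzero, the proof of Proposition \ref{Even} still applies, so the even part is determined. What can be said about the odd part appears to depend on the oscillation of $D$, compared with the gaps between the values of $h$. We have treated only the case of a small monotone correction. \\

\noindent\textbf{2.} The analyticity of $a$ is used in Sections \ref{S1}--\ref{S3}. It is natural to ask whether it can be replaced by smoothness and a nondegeneracy condition on $\Sigma$. \\

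\noindent\textbf{3.} On Liouville surfaces, such as triaxial ellipsoids, the nodal counts are again explicit functions of two quantum numbers. The strategy of Section 3 may apply there, but the action variables are singular along a separatrix, and two profile functions must be recovered.

\end{document}
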